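\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Double characteristics in the thermodynamic limit]{Low lying spectrum of non-selfadjoint operators with double characteristics in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

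\begin{document}

\begin{abstract}
We study semiclassical operators on a periodic lattice, obtained by summing the translates of a complex symbol with a doubly characteristic point. For $h$ below a threshold independent of the number of sites, we show that there is a simple lowest eigenvalue, and that the quadratic approximation describes the rest of the spectrum up to the two-particle threshold. This gives the asymptotics of the spectral gap uniformly in the dimension. We assume no convexity, and no smallness of the coupling or of the imaginary part. Smooth symbols are allowed when the real part is coercive. For analytic symbols, the Hessian need only be elliptic on its singular space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic approximations in fixed and in large dimension}

Sj\"ostrand \cite{Sj74} computed the spectrum of an elliptic quadratic operator and showed that it governs a priori estimates at a doubly characteristic point. Following the analysis of Kramers--Fokker--Planck operators in \cite{HSS}, Hitrik and Pravda-Starov \cite{HP09,HP10} found that much less than ellipticity is needed. If $q$ is a quadratic form with $\Re q\geq0$ and Hamilton map $F$, it suffices that $q$ be elliptic on its singular space, the real part of $\bigcap_k\ker[\Re F(\Im F)^k]$. Suppose that $q$ is the Hessian of the principal symbol of $P$ at a doubly characteristic point, and that the real part of this symbol is elliptic elsewhere. Then \cite{HP10} gives
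\begin{equation}\label{hp}
h\|u\|\leq C\|(P-hz)u\|
\end{equation}
for bounded $z$ away from the spectrum of $q^w$, shifted by the subprincipal symbol. Later work provides eigenvalue expansions \cite{HP13}, larger values of $z$ \cite{Vi}, and dynamical hypotheses \cite{Ma}.

In all these results the dimension is fixed before $h$ tends to $0$. In statistical mechanics, which supplies many of the examples, the order is the opposite: $h$ is small but fixed, and the number of particles tends to infinity. For selfadjoint Schr\"odinger operators, a semiclassical theory uniform in the dimension was developed under convexity assumptions by Sj\"ostrand \cite{Sj93}, Helffer and Sj\"ostrand \cite{HS}, and Matte and M\o ller \cite{MM}. Yarotsky \cite{Ya} proved stability of the gap for relatively bounded perturbations of Hamiltonians with a product ground state, and small complex couplings are treated in \cite{DFPR}. Disertori and Sodin \cite{DS} studied non-selfadjoint transfer operators, which act in a fixed number of variables.

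The non-selfadjoint problem has an obstruction of its own. For $|\Lambda|$ uncoupled copies of a non-normal harmonic oscillator, the ground state projection has norm $K^{|\Lambda|}$ with $K>1$. Hence \eqref{hp} is false with a constant independent of $|\Lambda|$. The anharmonic terms also shift the eigenvalues by an amount proportional to $|\Lambda|$, which eventually dwarfs their spacing. We shall prove that the spectral content of \eqref{hp} nevertheless survives, once eigenvalues are measured from the lowest one.

\subsection{Statement of the main results}

Let $\Lambda=(\Z/N\Z)^d$, with a point $X_y\in\R^{2n}$ at each site $y$. Lattice distances are taken in the sup norm, and $B=\{y\in\Z^d:|y|\leq r\}$. Consider a complex symbol $p=p_0+hp_1$ on $(\R^{2n})^B$, where $p_1$ may depend on $h$, such that
\begin{equation}\label{class}
|\partial^\alpha p_0|+|\partial^\alpha p_1|\leq C_\alpha\br X^2,\qquad p_0(0)=dp_0(0)=0 .
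\end{equation}
We study the $h$-Weyl quantization
\[
P_\Lambda=\sum_{y\in\Lambda}p(X_{y+B};h)^w\qquad\text{on }L^2(\R^{n|\Lambda|}).
\]
It maps $\mathcal V=\{u\in L^2:xu,D_xu\in L^2\}$ to $\mathcal V'$, and its domain is $\{u\in\mathcal V:P_\Lambda u\in L^2\}$.

Let $q$ be the quadratic part of $p_0$ at $0$, and write $\sum_yq(X_{y+B})=\frac12X\cdot AX$. The dot denotes the bilinear pairing. The matrix $A=A_1+iA_2$ is a symmetric convolution operator of range $2r$, with $A_1,A_2$ real. Its symbol is a $2n\times2n$ matrix $A(\theta)=A_1(\theta)+iA_2(\theta)$, $\theta\in(\R/2\pi\Z)^d$, with $A_1(\theta),A_2(\theta)$ Hermitian. Put
\[
M=iJA,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so that $M$ is $2i$ times the Hamilton map. We have $\Spec M(-\theta)=-\Spec M(\theta)$. If $A_1(\theta)>0$ for all $\theta$, then no $M(\theta)$ has an imaginary eigenvalue. We then set
\[
\gamma=\min\{\Re\mu:\ \mu\in\Spec M(\theta)\text{ for some }\theta,\ \Re\mu>0\}.
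\]
Let $\mathfrak S_\Lambda$ be the eigenvalues of $M$ on $\Lambda$ with positive real part, and let $E^0_\Lambda$ be half their sum, counted with multiplicity. By \cite{Sj74}, the eigenvalues of $(\frac12X\cdot AX)^w$ are $h(E^0_\Lambda+\mu_1+\dots+\mu_k)$, with $k\geq0$ and $\mu_j\in\mathfrak S_\Lambda$. The one with $k=0$ is simple. Those with $k\geq2$ lie beyond the two-particle threshold $2\gamma$.

\begin{theorem}\label{th1}
Assume \eqref{class}, and assume that for some $c>0$ and all finitely supported $X$,
\begin{equation}\label{coer}
\sum_{y\in\Z^d}\Re p_0(X_{y+B})\geq c\sum_{y\in\Z^d}|X_y|^2 .
\end{equation}
There is $N_0$ such that for every $\eta\in(0,\gamma)$ there exist $h_0,C>0$ with the following properties. For all $0<h\leq h_0$ and all $N\geq N_0$, the operator $P_\Lambda$ has compact resolvent and an algebraically simple eigenvalue $hE_\Lambda$, with
\[
\big|E_\Lambda-E^0_\Lambda-|\Lambda|p_1(0;h)\big|\leq Ch^{1/2}|\Lambda| .
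\]
Moreover:
\begin{enumerate}
\item[(i)] if $h(E_\Lambda+z)$ is an eigenvalue, $z\neq0$ and $\Re z<2\gamma-\eta$, then $\dist(z,\mathfrak S_\Lambda)\leq\eta$;
\item[(ii)] if $\mu\in\mathfrak S_\Lambda$ and $\Re\mu\leq2\gamma-2\eta$, then there is an eigenvalue $h(E_\Lambda+z)$ with $|z-\mu|\leq\eta$.
\end{enumerate}
\end{theorem}

In particular, the gap between the real part of $hE_\Lambda$ and those of the other eigenvalues is $h(\min\Re\mathfrak S_\Lambda+o(1))$ as $h\to0$, uniformly for large $N$.

We next allow $\Re q$ to degenerate. The singular space at quasi-momentum $\theta$ is
\[
S_\theta=\bigcap_{k=0}^{2n-1}\ker\big[A_1(\theta)(JA_2(\theta))^k\big]\subset\C^{2n}.
\]

\begin{theorem}\label{th2}
Assume \eqref{class}, and assume that $p_0,p_1$ extend holomorphically to a tube $|\Im X|<\tau$, where they are uniformly $O(\br{\Re X}^2)$. Suppose also that:
\begin{enumerate}
\item[(a)] $\Re p_0\geq0$, and for each $\eps>0$ there is $c_\eps>0$ such that $\Re p_0(X)\geq c_\eps|X_0|^2$ when $|X_0|\geq\eps$;
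\item[(b)] for each $\theta$, the Hermitian form $A_2(\theta)$ is positive definite on $S_\theta$.
\end{enumerate}
Then there are an integer $N_1$ and an arbitrarily small angle $\omega\geq0$ such that no $e^{-i\omega}M(\theta)$ has an imaginary eigenvalue, and the conclusions of Theorem~\ref{th1} hold for $N$ divisible by $N_1$, with $P_\Lambda,M,p_1$ multiplied by $e^{-i\omega}$. If all the $S_\theta$ are zero, we may take $\omega=0$.
\end{theorem}

Up to complex conjugation, (b) is the partial ellipticity condition of \cite{HP10}, imposed at every $\theta$. Condition (a) corresponds to the ellipticity of the real part away from the characteristic point assumed there. To our knowledge, these are the first results giving the harmonic approximation of the spectrum of a non-selfadjoint operator uniformly in the dimension, with neither the coupling nor the imaginary part assumed small.

We shall expand the semigroup around its quadratic model, in cells of space-time. The main difficulty is to bound the contribution of a set $I$ of cells by $(Ch^{1/2})^{|I|}$. There is no positive measure available, and an operator norm estimate loses a factor exponential in the whole volume. Our device is to replace the quadratic model, at a fixed distance from $I$, by uncoupled selfadjoint oscillators, which cause no loss. The resulting error is then restored exactly, by averaging over a small complex Gaussian source.

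The remaining ideas are borrowed. The averaging weight comes from \cite{HSS,HP10}, and the expansion around a Gaussian goes back to \cite{GJS}. Combining inclusion--exclusion with the Schwarz lemma follows \cite{Ya}. The faster decay of irreducible kernels is an idea of Spencer \cite{Sp}.

Section~\ref{weight} deduces Theorem~\ref{th2} from Theorem~\ref{th1}. Sections~\ref{symb} and~\ref{quad} collect symbol estimates and facts about the quadratic model. The local bound is proved in Section~\ref{local} and summed in Section~\ref{cluster}. The proof is completed in Section~\ref{proof}.

\medskip\noindent
\textit{Remark.} We do not describe the spectrum beyond the two-particle threshold. We do not know whether analyticity is needed in Theorem~\ref{th2}. As in \cite{HP10}, the hypothesis on the real part admits Kramers--Fokker--Planck Hessians, but excludes the Kramers--Fokker--Planck operator itself.

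\medskip\noindent
\textit{Example.} Theorem~\ref{th1} applies to
\[
-h^2\Delta+\sum_yV(x_y)+g\sum_{|y-z|=1}(x_y-x_z)^2
\]
for any $g\in\C$ with $\Re g\geq0$, and any complex $V$ satisfying \eqref{class} and $\Re V\geq cx^2$. For Theorem~\ref{th2}, take $X_y=(x_y,v_y,\xi_y,\eta_y)$ and
\[
p_0=\eta_0^2+\tfrac14v_0^2+i\big(v_0\xi_0-f(x_B)\eta_0\big)+\frac{|X_0|^4}{1+|X_0|^2}.
\]
Here $f$ is a real force, not necessarily a gradient, which is holomorphic with linear growth in a tube and vanishes at $0$. All the $S_\theta$ are zero if the symbol of $df(0)$ has no real zero.

\medskip
We end the introduction by showing that \eqref{coer} may be replaced by
\begin{equation}\label{loc}
\Re p_0(X)\geq c|X|^2,\qquad X\in(\R^{2n})^B .
\end{equation}
For a large integer $L$, let $K=\{|y|\leq L-3r\}$ and $K'=\{L-3r<|y|\leq L+r\}$. Apply \eqref{coer} to the restriction of $X$ to $\{|y|\leq L-r\}$. Since $p_0=O(|X|^2)$, we get
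\[
\sum_{|y|\leq L}\Re p_0(X_{y+B})\geq c\sum_K|X_y|^2-C\sum_{K'}|X_y|^2,
\]
with $C$ independent of $L$. Put $b_y=C+c$ on $K'$ and $b_y=-(C+c)|K'|/|K|$ on $K$, so that $\sum b_y=0$. Replacing $p_0$ by
\[
(2L+1)^{-d}\Big(\sum_{|y|\leq L}p_0(X_{y+B})+\sum_yb_y|X_y|^2\Big)
\]
leaves $P_\Lambda$ unchanged for $N>2(L+r)$. For $L$ large, the new symbol satisfies \eqref{loc}, with a larger $r$.

Unless otherwise stated, the positive constants $c,C,\kappa$ below are independent of $h$ and $N$. They may change from line to line.

\section{Conjugation by a bounded weight}\label{weight}

Here we work under the hypotheses of Theorem~\ref{th2}. Write $\mathbf p$ and $\mathbf q$ for the sums of all translates of $p_0$ and $q$. The quadratic form
\[
G^o(X)=\int_0^1(1-t)\Re\mathbf q(e^{tJA_2}X)\,dt
\]
satisfies
\[
\Re\mathbf q+H_{\Im\mathbf q}G^o=\int_0^1\Re\mathbf q(e^{tJA_2}X)\,dt .
\]
The symbol of the right hand side is a non-negative matrix with kernel $S_\theta$. By (b) and compactness, there is $\eps_0\geq0$ such that
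\begin{equation}\label{av}
\Re\mathbf q+H_{\Im\mathbf q}G^o+\eps_0\Im\mathbf q\geq c|X|^2,
\end{equation}
and $\eps_0=0$ is allowed if all the $S_\theta$ vanish. The convolution kernel of $G^o$ decays exponentially, so we may truncate it and keep \eqref{av}. Thus $G^o$ is the sum of the translates of a real quadratic form $g^o$ in finitely many variables.

Replace each coordinate in $g^o$ by its sine. This gives a trigonometric polynomial $g=g^o+O(|X|^4)$. Let $G=\sum_yg_y$ be the sum of its translates. Choose $N_1$ so that the $g_y$ with $y$ in one class modulo $N_1\Z^d$ involve disjoint sets of sites. Summing over each class, we get $G=G_1+\dots+G_{N_1^d}$.

\begin{lemma}\label{egorov}
Let $\mathcal A_\tau$ be the space of holomorphic functions on $|\Im X|<\tau$ that are $O(\br{\Re X}^2)$, in a fixed number of variables. Let $g$ be a trigonometric polynomial. For $|\delta|$ small, independently of $h$, and $a\in\mathcal A_\tau$, the operator $e^{-\delta g^w/h}a^we^{\delta g^w/h}$ has symbol $e^{i\delta H_g}a+O(h^2)$ in $\mathcal A_{\tau/2}$. The leading term is holomorphic in $\delta$.
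\end{lemma}

\begin{proof}
Let $T_ha$ be the symbol of $-h^{-1}[g^w,a^w]$. For $g=e^{ik\cdot X}$, it equals, up to sign,
\[
e^{ik\cdot X}h^{-1}\big(a(X+hJk/2)-a(X-hJk/2)\big).
\]
These translations are real. By the Cauchy inequalities, $T_h$ and $T_h-iH_g$ have norms at most $C/s$ and $Ch^2/s^3$ from $\mathcal A_{\tau'}$ to $\mathcal A_{\tau'-s}$. Taking $l$ steps with $s=\tau/2l$ bounds $T_h^l$ by $(Cl)^l$, and $T_h^l-(iH_g)^l$ by $h^2(Cl)^{l+3}$. Hence the exponential series converge for small $\delta$. Since $g^w$ is bounded on $\mathcal V$, $L^2$ and $\mathcal V'$, the series $e^{\delta T_h}a$ is the symbol of the conjugated operator.
\end{proof}

Conjugate $P_\Lambda$ successively by the bounded invertible operators $e^{\delta G_j^w/h}$. The terms of $G_j^w$ commute with each other, so at each stage only boundedly many of them act on a given term of $P_\Lambda$. We obtain a similar operator of finite range, invariant under $N_1\Z^d$. After grouping sites into blocks of side $N_1$, it has the form \eqref{class}.

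Its principal symbol $\widetilde{\mathbf p}$ is obtained by applying the operators $e^{i\delta H_{G_j}}$ to $\mathbf p$. Since $dG_j(0)=0$, the origin stays doubly characteristic, and the Hessian changes by a complex linear canonical transformation. So $M$ is replaced by a similar matrix on every torus, and the subprincipal symbol at $0$ changes by $O(h)$ per site. Taylor's formula in $\delta$, applied to each local term, gives
\[
\Re\big((1-i\delta\eps_0)\widetilde{\mathbf p}\big)
=(1-\delta)\Re\mathbf p+\delta\big(\Re\mathbf p+H_{\Im\mathbf p}G+\eps_0\Im\mathbf p\big)+O(\delta^2|X|^2).
\]
The last bracket differs from the left hand side of \eqref{av} by $O(\sum_y\min(|X_y|^3,|X_y|^2))$. For some fixed $\eps>0$, it is therefore at least
\[
\frac c2|X|^2-C\sum_{|X_y|\geq\eps}|X_y|^2 .
\]
For small $\delta>0$, hypothesis (a) shows that $(1-\delta)\Re\mathbf p$ absorbs the negative term. Thus $(1-i\delta\eps_0)\widetilde{\mathbf p}$ satisfies \eqref{coer}. Theorem~\ref{th2} now follows from Theorem~\ref{th1}, with $\tan\omega=\delta\eps_0$.

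\section{Rescaling and symbol estimates}\label{symb}

From now on we assume \eqref{class} and \eqref{loc}. The dilation $X=h^{1/2}Y$ turns $h^{-1}P_\Lambda-|\Lambda|p_1(0;h)$ into
\[
H=\sum_y(Q_y+W_y).
\]
Here $Q_y$ and $W_y$ are the quantizations with $h=1$, in the variables $Y_{y+B}$, of $q$ and of
\[
W(Y)=h^{-1}p(h^{1/2}Y;h)-q(Y)-p_1(0;h).
\]
As operators, the components of $Y$ have commutator matrix $iJ$. Let $\cN_y=\frac12(|Y_y|^2-n)^w\geq0$ be the number operator at the site $y$. For small $h$, Taylor's formula gives
\begin{equation}\label{W}
\begin{aligned}
&|\partial^\alpha W|\leq C_\alpha\min\big(\br Y^2,h^{1/2}\br Y^3\big),\\
&|\partial^\alpha W|\leq C_\alpha\big(\br Y+h^{1/2}\br Y^2\big)\qquad(\alpha\neq0),\\
&\Re(q+sW)\geq c|Y|^2-C\qquad(0\leq s\leq1).
\end{aligned}
\end{equation}
These bounds hold uniformly for $\lambda W$, with $\lambda$ in a fixed connected complex neighborhood $\mathcal U$ of $[0,1]$. We shall allow this coupling constant throughout, without displaying it.

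\begin{lemma}\label{gard}
Let $w=\prod_z(1+\cN_z)^{m_z}$, with $0\leq m_z\leq m_*$. For $h$ small and $0\leq s\leq1$, with constants depending on $m_*$,
\begin{gather*}
\Re\big(w(Q_y+sW_y)w^{-1}\big)\geq c\sum_{z\in y+B}(1+\cN_z)-C,\\
\Big\|wW_yw^{-1}\prod_{z\in y+B}(1+\cN_z)^{-3/2}\Big\|\leq Ch^{1/2},\qquad
\big\|wY_zw^{-1}(1+\cN_z)^{-1/2}\big\|\leq C .
\end{gather*}
\end{lemma}

\begin{proof}
Only the sites in $y+B$ matter, so we work in a fixed dimension, with the classes $S(m)$ of \cite[Chapter 4]{Zw}. The symbol of $(1+\cN_z)^m$ lies in $S(\br{Y_z}^{2m})$, locally uniformly in $m\in\R$; see \cite{He}. The last two bounds then follow from the composition and boundedness theorems.

Let $b=q+sW$ and $m'=\br Y+h^{1/2}\br Y^2$. Then $\nabla b\in S(m')$, so $[w,b^w]w^{-1}$ has its symbol in $S(m')$. The same holds for the difference between the Weyl and anti-Wick quantizations of $b$. The quadratic form of such an operator is bounded by $\eps\sum\cN_z+C_\eps$, for any $\eps>0$, once $h$ is small. The first bound follows from \eqref{W} and the positivity of the anti-Wick quantization.
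\end{proof}

With $w=1$, this shows that $H$ is $m$-sectorial with form domain $\mathcal V$, and hence has compact resolvent.

We may assume that
\begin{equation}\label{reg}
W(Y)=\int e^{i\xi\cdot Y}\widehat W(\xi)\,d\xi,\qquad\widehat W\in C_0^\infty,
\end{equation}
provided that the constants in Theorem~\ref{th1} depend on $W$ only through \eqref{W}. Indeed, multiply $W$ by a cutoff $\chi(\eps Y)$, and convolve at scale $\eps$ with a function of integral one whose Fourier transform is in $C_0^\infty$. This preserves \eqref{W}, uniformly for small $\eps$. For fixed $h$ and $\Lambda$, the resulting operators are uniformly sectorial and converge strongly to $H$ as maps $\mathcal V\to\mathcal V'$. Since $L^2\subset\mathcal V'$ is compact, their resolvents converge in norm. Eigenvalues therefore converge with their multiplicities, and the conclusions of the theorem pass to the limit.

\section{The quadratic model}\label{quad}

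For functions of a time variable $t$, the pairing $u\cdot v$ includes integration in $t$. The operator $iJ\partial_t+A=iJ(\partial_t+M)$ is symmetric for this pairing. Let $\cC(t-t')$ be the kernel of its inverse. If $\pi_\pm(\theta)$ are the spectral projections of $M(\theta)$ for $\pm\Re\mu>0$, then
\[
\cC(\theta,t)=\pm e^{-tM(\theta)}\pi_\pm(\theta)\,iJ,\qquad\pm t>0 .
\]
This is holomorphic for $\theta$ near the real torus. Shifting $\theta$ and periodizing, we find for each $\gamma_1<\gamma$ some $\kappa>0$ such that
\begin{equation}\label{decay}
|\cC_{yz}(t)|\leq Ce^{-\gamma_1|t|-\kappa|y-z|}.
\end{equation}
The same bound holds for each time derivative when $t\neq0$. The $l$th derivative jumps by $(-M)^liJ$ at $t=0$, so $\cC_{yz}$ is $C^6$ when $|y-z|>12r$. At a jump, all kernels are given the mean of their one-sided limits.

We also need time dependent models. Let $A(t)$ be a step function whose values are complex symmetric matrices of range $2r$, with $\Re A(t)\geq c$ and $\|A(t)\|\leq C$. Suppose that $A(t)=A_\infty$ for large $|t|$. Let $E_\infty$ be the lowest eigenvalue of $\frac12Y\cdot A_\infty Y$. Let $\Omega,\Omega'$ be the corresponding eigenvectors of this operator and its adjoint, with $(\Omega,\Omega')=1$. For a compactly supported step function $f$, put $Z(f)=(U\Omega,\Omega')$, where $U$ is the propagator of
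\[
\partial_t+\tfrac12Y\cdot A(t)Y-E_\infty-f(t)\cdot Y
\]
across a sufficiently long interval. We also allow terms $i\xi\delta_{t_0}$ in $f$, with $\xi$ real. Such a term inserts the unitary operator $e^{i\xi\cdot Y}$ at time $t_0$.

\begin{lemma}\label{gauss}
The operator $D=iJ\partial_t+A(t)$ is invertible on $L^2$. The kernel $K$ of its inverse satisfies $|K_{yz}(t,t')|\leq Ce^{-\kappa(|t-t'|+|y-z|)}$, and
\begin{equation}\label{wick}
Z(f)=Z(0)\,e^{f\cdot Kf/2}.
\end{equation}
If $A_\infty=1$, then $|Z(0)|\geq e^{-Cv}$, where $v$ is the integral over $t$ of the number of non-zero rows of $A(t)-1$.
\end{lemma}

\begin{proof}
We have $\Re D\geq c$, and conjugation by $e^{\kappa\varphi}$, with $\varphi$ a $1$-Lipschitz function of $(y,t)$, changes $D$ by $O(\kappa)$. So $D^{-1}$ maps exponentially weighted $L^2$ spaces to weighted $H^1$ spaces. A point source is $D$ applied to a localized jump function, up to a localized $L^2$ term. This gives the pointwise bound.

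Let $m(t)$ be the vector obtained by inserting $Y$ at time $t$ in $Z(f)$. The commutation relations give $Dm=Z(f)f$. Since $m$ is bounded on $\R$, it equals $Z(f)Kf$. Duhamel's formula gives $dZ(f)=m\cdot df$, and \eqref{wick} follows.

Finally, consider $A_s=1+s(A-1)$ for $0\leq s\leq1$. Differentiating \eqref{wick} twice in $f$, we get
\[
\partial_sZ(0)=-\tfrac12Z(0)\int\operatorname{tr}\big((A(t)-1)K_s(t,t)\big)\,dt .
\]
The integral is $O(v)$, and $Z(0)=1$ at $s=0$.
\end{proof}

\section{Local estimates near a finite set of cells}\label{local}

A \emph{cell} is a point $a=(y,k)\in\Lambda\times\Z$. It stands for the action of $W_y$ during $[k,k+1]$. For a finite set $I$ of cells, let $\bar I$ be the union of the sets $(y+B)\times[k,k+1]$.

Choose $\psi\in C_0^\infty(-1,1)$ with $\sum_k\psi(t-k)=1$, and put $\psi_a(z,t)=\delta_{yz}\psi(t-k)$. We say that $a$ \emph{touches} $I$ if $\psi_a$ does not vanish identically on $\bar I$. For kernels $K$ and functions $\phi$, set
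\[
|K|_{ab}=\|\psi_aK\psi_b\|_{C^6},\qquad[K]=\sup_a\sum_b|K|_{ab},\qquad|\phi|_a=\|\psi_a\phi\|_{H^1}.
\]
All our kernels are symmetric: $K(t,t')={}^tK(t',t)$.

Define $\Phi_I(K,\phi)=\sum_l\Phi_I^{(l)}(K,\phi)$, where
\begin{equation}\label{Phi}
\Phi_I^{(l)}=\frac{(-1)^l}{l!}\sum_{\{a_1,\dots,a_l\}=I}\int e^{i\vartheta\cdot\phi-\vartheta\cdot K\vartheta/2}\prod_{j=1}^l\widehat W(\xi_j)\,d\xi_j\,dt_j,\qquad\vartheta=\sum_j\xi_j\delta_{t_j}.
\end{equation}
The sum is over sequences $a_j=(y_j,k_j)$ that exhaust $I$, with $\xi_j\in(\R^{2n})^{y_j+B}$ and $t_j\in[k_j,k_j+1]$. We set $\Phi_\emptyset=1$. This is the series for the Gaussian expectation, with mean $\phi$ and covariance $K$, of
\[
\prod_{a\in I}(e^{-V_a}-1),\qquad V_{(y,k)}=\int_k^{k+1}W(Y_{y+B}(t))\,dt .
\]
It involves $K$ and $\phi$ only on $\bar I$.

\begin{proposition}\label{key}
There are $\delta,C_0>0$ such that the following holds for small $h$. If $[K-\cC]\leq\delta$ and $\sup_a|\phi|_a\leq1$, then for every finite $I$ the series for $\Phi_I$ converges absolutely, uniformly in $K,\phi,\lambda$, and
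\[
|\Phi_I(K,\phi)|\leq(C_0h^{1/2})^{|I|}.
\]
\end{proposition}

\begin{proof}
\emph{A reference system.} Let $R$ be the set of cells within distance $\ell_0$ of $I$, where the large constant $\ell_0$ will be fixed last. Put $R_t=\{y:(y,\lfloor t\rfloor)\in R\}$, and define $I_t$ in the same way. For $s\in[0,1]^I$, consider
\[
H_s(t)=\sum_{y\in R_t}Q_y+\sum_{y\notin R_t}\cN_y+\sum_{y\in I_t}s_{(y,\lfloor t\rfloor)}W_y .
\]
By \eqref{loc}, Lemma~\ref{gauss} applies to its quadratic part, with $A_\infty=1$ and with constants independent of $\ell_0$ and $I$. Denote the corresponding objects by $A^R,D^R,\cC^R$.

Let $f$ be a step function supported within distance $3r+4$ of $I$. Let $Z(s,f)$ be the expectation, in the ground state of $\sum\cN_y$, of the propagator of $\partial_t+H_s-f\cdot Y$. The Dyson series in the bounded operators $W_y$, together with \eqref{wick}, gives
\begin{equation}\label{duh}
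\Phi_I(\cC^R,\cC^Rf)=\frac1{Z(0,f)}\int_{[0,1]^I}\prod_{a\in I}\partial_{s_a}Z(s,f)\,ds .
\end{equation}
Lemma~\ref{gauss} also gives $|Z(0,f)|\geq e^{-C|R|-C\|f\|^2}$.

\emph{An energy estimate.} By Duhamel's formula, the derivative in \eqref{duh} inserts $-W_y$ once for each $a=(y,k)\in I$, at a time $t_a\in[k,k+1]$ which is integrated over. For given $t_a$, use the weight $w(t)=\prod_z(1+\cN_z)^{m_z(t)}$, where
\[
m_z(t)=\frac32\sum_{a=(y,k)\in I,\ z\in y+B}(t-t_a+1)\,1_{[t_a-1,t_a)}(t).
\]
The exponents and their slopes are bounded in terms of $r$ and $d$, and they vanish for $z\notin R_t$. At time $t_a$, the exponents on $y+B$ drop by $3/2$. By Lemma~\ref{gard}, each insertion therefore has norm at most $Ch^{1/2}$ between the weighted spaces.

Between insertions, let $u$ solve the evolution equation and put $v=wu$. The propagators preserve the Schwartz space, and the terms $\cN_y$ with $y\notin R_t$ are non-negative and commute with $w$. So Lemma~\ref{gard} gives
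\begin{align*}
\tfrac12\partial_t\|v\|^2
&\leq\sum_{z\in R_t}\Big(\big(-c(1+\cN_z)+C+\dot m_z\log(1+\cN_z)\big)v,v\Big)\\
&\qquad+C\sum_{z\in R_t}|f_z|\,\|(1+\cN_z)^{1/2}v\|\,\|v\|\\
&\leq C\big(|R_t|+|f(t)|^2\big)\|v\|^2 .
\end{align*}
The weight equals $1$ initially and finally, and $|R|\leq C_{\ell_0}|I|$.

Now let $\phi\in H^1$ be supported within distance $r+3$ of $I$. Approximate $f=D^R\phi$ in $L^2$ by step functions. Since $\|f\|\leq C\|\phi\|_{H^1}$, we obtain
\begin{equation}\label{ref}
|\Phi_I(\cC^R,\phi)|\leq(C_{\ell_0}h^{1/2})^{|I|}\,e^{\beta\|\phi\|_{H^1}^2},
\end{equation}
where $\beta$ \emph{does not depend on} $\ell_0$. The energy estimate with $w=1$ also gives
\begin{equation}\label{abs}
\sum_l2^l|\Phi_I^{(l)}(\cC^R,\phi)|\leq C_{I,W,\ell_0}\,e^{\beta\|\phi\|_{H^1}^2},
\end{equation}
which justifies the approximation.

\emph{Restoring the covariance.} Let $I'$ be the set of cells touching $I$. We have $\cC-\cC^R=\cC(A^R-A)\cC^R$, and $A^R-A$ vanishes within distance $\ell_0-2r-1$ of $I$. At points within distance $\ell_0/2$ of $I$, this kernel is thus $O(e^{-\kappa\ell_0})$, with exponential off-diagonal decay. It solves the homogeneous equation there in each variable, so its time derivatives obey the same bounds. Given $\delta$, we may therefore fix $\ell_0$ so that
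\[
\sum_{b\in I'}|K-\cC^R|_{ab}\leq2\delta,\qquad a\in I'.
\]
Expand each $\psi_a(K-\cC^R)\psi_b$ in a double Fourier series, multiplied by cutoffs. This yields
\[
K-\cC^R=\sum_\nu(u_\nu\otimes v_\nu+v_\nu\otimes u_\nu)\qquad\text{on }\bar I\times\bar I .
\]
Each $u_\nu$ and each $v_\nu$ is supported in $\{y\}\times[k-2,k+2]$ for some $(y,k)\in I'$. They have a common $H^1$ norm $b_\nu^{1/2}$, and the sum of the $b_\nu$ attached to any one cell is at most $C\delta$.

Let $g_\nu$ be independent standard complex Gaussian variables, and put
\[
\varphi=\sum_\nu(g_\nu u_\nu+\bar g_\nu v_\nu).
\]
Then $\E\,\varphi\otimes\varphi=K-\cC^R$ on $\bar I\times\bar I$. Hence, with $\phi'=\sum_{a\in I'}\psi_a\phi$,
\begin{equation}\label{conv}
\Phi_I^{(l)}(K,\phi)=\E\,\Phi_I^{(l)}(\cC^R,\phi'+\varphi).
\end{equation}
View $\varphi$ as a Gaussian vector in the real Hilbert space $H^1$. By the locality of the $u_\nu,v_\nu$, its covariance operator $T$ satisfies $\|T\|\leq C\delta$ and $\operatorname{tr}T\leq C\delta|I|$. Choose $\delta$, in terms of $\beta$, so that $4\beta\|T\|\leq\frac12$. Then
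\[
\E\,e^{2\beta\|\varphi\|_{H^1}^2}=\det(1-4\beta T)^{-1/2}\leq e^{C|I|}.
\]
Also $\|\phi'\|_{H^1}^2\leq C|I|$. By \eqref{abs} we may sum \eqref{conv} over $l$, and \eqref{ref} gives the result.
\end{proof}

\section{The expansion in the whole lattice}\label{cluster}

We introduce a parameter $\zeta$ that will measure decay in time. Fix $\gamma-\eta/2<\gamma'<\gamma_1<\gamma$, and put $\rho=e^{\gamma'}$. Let $\chi\in C_0^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. For an integer $L$ and $|\zeta|<\rho$, set
\begin{gather*}
\cL(t)=(1-\chi(t/L))\,\cC(t),\\
\cL_\zeta(t,t')=\sum_{k,k'}\zeta^{|k-k'|}\psi(t-k)\cL(t-t')\psi(t'-k'),\qquad
\cC_\zeta=\cC-\cL+\cL_\zeta .
\end{gather*}
Thus $\cL_1=\cL$ and $\cC_1=\cC$. By \eqref{decay}, we may fix $L$ so that $[\cL_\zeta]\leq\delta/4$ for all such $\zeta$. Put $L'=2(4L+5)$. For a finite set $\cD$ of cells, define
\[
\Xi_\cD(\phi)=\sum_{I\subset\cD}\zeta^{L'|I|}\,\Phi_I(\cC_\zeta,\phi).
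\]

\begin{proposition}\label{clus}
For small $h$, we have $\Xi_\cD=\exp\sum_{\emptyset\neq\Gamma\subset\cD}\Psi_\Gamma$. The function $\Psi_\Gamma$ is holomorphic for $\lambda\in\mathcal U$, $|\zeta|<\rho$ and $\sup_a|\phi|_a<1$. It is independent of $\cD$, is covariant under translations of $\Lambda\times\Z$, vanishes at $\lambda=0$, and involves $\phi$ only on $\bar\Gamma$. Moreover, with the supremum taken over all the parameters,
\begin{equation}\label{KP}
\sum_{\Gamma\ni a}e^{|\Gamma|+\kappa\diam\Gamma}\sup|\Psi_\Gamma|\leq Ch^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
A \emph{bond} is a pair $\mathbf b=\{a,b\}$ of cells at distance $|\mathbf b|>\ell$, with $\ell$ large. Put
\[
K_{\mathbf b}=\psi_a\cC_\zeta\psi_b+\psi_b\cC_\zeta\psi_a,\qquad
K(s)=\cC_\zeta+\sum_{\mathbf b}(s_{\mathbf b}-1)K_{\mathbf b}.
\]
By Section~\ref{quad}, $[K_{\mathbf b}]\leq Ce^{-2\kappa|\mathbf b|}$ for some $\kappa>0$. We may therefore fix $\ell$ so that $[K(s)-\cC]\leq\delta$ whenever $|s_{\mathbf b}|\leq e^{\kappa|\mathbf b|}$ for all $\mathbf b$.

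Only the finitely many bonds with both ends touching $I$ affect $\Phi_I(K(s),\phi)$. For a set $\mathcal B$ of such bonds, let $\Phi_{I,\mathcal B}$ be the iterated difference of this function between $s_{\mathbf b}=1$ and $s_{\mathbf b}=0$ for $\mathbf b\in\mathcal B$, the other variables being $0$. Then $\Phi_I(\cC_\zeta,\phi)=\sum_{\mathcal B}\Phi_{I,\mathcal B}$. Proposition~\ref{key} and the Schwarz lemma in each variable give
\[
|\Phi_{I,\mathcal B}|\leq(C_0h^{1/2})^{|I|}\prod_{\mathbf b\in\mathcal B}2e^{-\kappa|\mathbf b|}.
\]

Join two cells of $I$ if their distance is at most $\ell'=\ell+2r+4$, or if they are touched by the two ends of a bond in $\mathcal B$. The covariances occurring in $\Phi_{I,\mathcal B}$ vanish between different connected components. By \eqref{Phi}, $\Phi_{I,\mathcal B}$ factorizes over these components. Hence $\Xi_\cD$ is the partition function of a gas of non-empty sets $I\subset\cD$, at mutual distances greater than $\ell'$, with activities
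\[
z(I)=\zeta^{L'|I|}\sum_{\mathcal B\text{ connecting }I}\Phi_{I,\mathcal B}.
\]

Select a spanning tree in each connected configuration. The sum over the remaining bonds is at most $\prod_{\mathbf b}(1+2e^{-\kappa|\mathbf b|})\leq C^{|I|}$. Thus
\[
|z(I)|\leq(Ch^{1/2})^{|I|}\sum_{\text{trees on }I}\ \prod_{\text{edges }\{a,b\}}e^{-\kappa\dist(a,b)}.
\]
Put $d(I)=|I|+\frac\kappa2(\diam I+\ell')$. By Cayley's formula, for small $h$,
\[
\sum_{I\ni a}e^{|I|+d(I)}\sup|z(I)|\leq Ch^{1/2}.
\]

We apply the Koteck\'y--Preiss theorem \cite{KP}, in the absolutely convergent form of \cite{Ue}. Its hypothesis is that, for each $I$, the sum of $|z(I')|e^{\alpha(I')+d(I')}$ over the $I'$ incompatible with $I$ is at most $\alpha(I)$. Its conclusion is that the logarithm of the partition function is the sum of the cluster series. Furthermore, the absolute values of the terms incompatible with $I$, weighted by $e^{\sum d}$, sum to at most $\alpha(I)$. Here we may take $\alpha(I)=Ch^{1/2}|I|$. Let $\Psi_\Gamma$ collect the clusters whose union is $\Gamma$. This gives \eqref{KP}, with a new $\kappa$.
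\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{proof}

Let $\Omega,\Omega'$ be the ground states of $\sum Q_y$ and of its adjoint, as in Section~\ref{quad}. Let $f_1,f_2$ be small step functions supported in $[0,1]$. Write $U_f$ for the propagator of $\partial_t+H-f\cdot Y$ across $[0,1]$, and put $f_2^T=f_2(\cdot-T-1)$. Estimates written with $O(\cdot)$ as $T\to\infty$ or $|k|\to\infty$ may depend on $\Lambda$, $h$ and the sources.

\subsection{The lowest eigenvalue}

For $v\neq0$, the vectors $U_fv$ with $f$ small span a dense subspace. Indeed, $U_{sf}v$ is entire in $s$, so the closed span contains $U_fv$ for every step function $f$. Taking $f=i\xi\eps^{-1}1_{[1-\eps,1]}$ and letting $\eps\to0$, we see that it contains $e^{i\xi\cdot Y}e^{-H}v$ for all real $\xi$. The semigroup is holomorphic, so $e^{-H}v\neq0$, and the Weyl operators act irreducibly. The same argument applies to $U_f^*$.

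Take $\zeta=1$, an integer $T$, $f=f_1+f_2^T$ and $\cD=\Lambda\times\{0,\dots,T+1\}$. The Dyson series and \eqref{wick} give
\begin{equation}\label{dyson}
(U_{f_2}e^{-TH}U_{f_1}\Omega,\Omega')=e^{-(T+2)E_\Lambda^0}\,e^{f\cdot\cC f/2}\,\Xi_\cD(\cC f).
\end{equation}
Let $\Gamma$ range over the sets whose earliest cell has time $0$, and put
\[
E=E^0_\Lambda-\sum_\Gamma\Psi_\Gamma(0)=E_\Lambda^0+O(h^{1/2}|\Lambda|).
\]
The implied constant is uniform, by \eqref{KP}.

In $\log\Xi_\cD$, the sets of diameter greater than $T/4$ contribute $O(e^{-\kappa T})$. Each remaining set is at distance at least $T/4$ from one of the two sources. By \eqref{decay} and the Cauchy inequalities, that source may be dropped, with a total error $O(e^{-\kappa T})$. Also, $\Psi_\Gamma(\cC f_1)-\Psi_\Gamma(0)$ is exponentially small in the distance from $\Gamma$ to time $0$, and likewise for $f_2^T$. Translation invariance now shows that \eqref{dyson} equals
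\[
e^{-TE}\big(a_1(f_1)a_2(f_2)+O(e^{-\kappa T})\big),\qquad a_1a_2\neq0 .
\]

Summing over $T$ produces matrix elements of the resolvent of the compact operator $e^{-H}$, between two total sets of vectors. Hence $e^{-E}$ is an algebraically simple eigenvalue of $e^{-H}$, and all the others have strictly smaller modulus. So $H$ has a unique eigenvalue of least real part, which is simple and equal to $E$ modulo $2\pi i\Z$. It equals $E$, by continuity in $\lambda\in[0,1]$. We set $E_\Lambda=E+|\Lambda|p_1(0;h)$.

Let $\pi_0=(\,\cdot\,,\Omega_H')\Omega_H$ be the spectral projection at $E$. We have also shown that $(\pi_0\Omega,\Omega')\neq0$.

\subsection{Irreducible kernels}

For general $\zeta$ and $\lambda$, sum over all finite non-empty $\Gamma\subset\Lambda\times\Z$, and put
\[
\cW(\phi)=\sum_\Gamma\big(\Psi_\Gamma(\phi)-\Psi_\Gamma(0)\big).
\]
By \eqref{KP} and the Cauchy inequalities, when $\sup_a|\phi|_a\leq\frac12$ we have
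\begin{equation}\label{hess}
|\cW(\phi)|\leq Ch^{1/2}\sum_a|\phi|_a,\qquad\|\cW''(\phi)\|_{H^1\to H^{-1}}\leq Ch^{1/2}.
\end{equation}
The Sobolev spaces are in the time variable, with values in $\ell^2(\Lambda;\C^{2n})$.

Take $\zeta=1$, and let $f$ be any small step function with compact support. In the analogue of \eqref{dyson}, add long intervals of evolution before and after its support, and divide by the same expression with $f=0$. In the limit we get
\begin{equation}\label{gen}
e^{f\cdot\cC f/2+\cW(\cC f)}=(U\Omega_H,\Omega_H'),
\end{equation}
where $U$ is the propagator of $\partial_t+H-E-f\cdot Y$ across the support of $f$. The functions $\cC f$ span a dense subspace of $H^1$. Hence $\Sigma=\cW''(0)$, at $\zeta=1$, commutes with all real time translations, as well as with the translations of $\Lambda$. The vector $V_2$ defined below is then translated along with its source.

Return to general $\zeta$, and let $T\geq0$ be real. Put $\phi_1=\cC_\zeta f_1$ and $\phi_2=\cC_\zeta f_2^T$. The operator $\cL_\zeta:H^{-1}\to H^1$ is uniformly bounded, so for small $h$ we may define
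\begin{align*}
\Pi&=(1+\Sigma\cL_\zeta)^{-1}\Sigma,\qquad\mathcal K=\cL_\zeta+\cL_\zeta\Sigma\cL_\zeta,\\
V_1&=(1+\Sigma\cL_\zeta)^{-1}\big(f_1+\cW'(\phi_1)-\cW'(0)\big),\\
V_2&=(1+\Sigma\cL_\zeta)^{-1}\big(f_2^T+\cW'(\phi_2)-\cW'(0)\big),\\
F&=f_1\cdot\cC_\zeta f_2^T+\cW(\phi_1+\phi_2)-\cW(\phi_1)-\cW(\phi_2),\\
F_0&=F-V_2\cdot\mathcal KV_1 .
\end{align*}
By \eqref{hess}, these are holomorphic in $(\lambda,\zeta)$ and bounded uniformly in $T$. The operators $\Sigma$ and $\Pi$ have norm at most $Ch^{1/2}$.

\begin{lemma}\label{irr}
Write $\psi_k=\psi(\cdot-k)$. At $\zeta=1$, in the norm of operators $H^1\to H^{-1}$,
\[
\|\psi_k\Sigma\psi_{k'}\|\leq Ch^{1/2}\rho^{-|k-k'|},\qquad
\|\psi_k\Pi\psi_{k'}\|\leq Ch^{1/2}\rho^{-2|k-k'|}.
\]
Moreover $F=O(\rho^{-T})$, $F_0=O(\rho^{-2T})$, and $\|\psi_kV_1\|_{H^{-1}}=O(\rho^{-2|k|})$. The last bound also holds for $V_2$, with $k-T$ in place of $k$.
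\end{lemma}

\begin{proof}
We may restrict the sum defining $\cW$ to $\Gamma\subset\cD$, with $\cD$ finite. The bounds are uniform in $\cD$, and the quantities converge strongly as $\cD$ increases. By the Schwarz lemma on $|\zeta|<\rho$, it is enough to show that each quantity vanishes at $\zeta=0$ to the order given by its exponent, up to a constant depending on $L$. Since $\mathcal U$ is connected, we may check this on each Taylor coefficient at $\lambda=0$.

As a formal series in $\lambda$, $\Xi_\cD$ is the Gaussian expectation of $\exp\sum_ag_a$, where
\[
g_a=\log\big(1+\zeta^{L'}(e^{-V_a}-1)\big).
\]
Each $g_a$ is divisible by $\zeta^{L'}$. By \eqref{reg}, every coefficient of the series is an entire function of the mean and the covariance. Wick's theorem and the linked cluster theorem thus express the coefficients of $\log\Xi_\cD$ as absolutely convergent sums over connected graphs with vertices $g_a$. A line is either \emph{short}, carrying $\cC-\cL$, or \emph{long}, carrying $\cL_\zeta$. Sources are vertices of degree one, and each derivative in $\phi$ is a mark on a vertex $g_a$.

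Each graph has two ends. For $\Sigma$, these are the two marks. For $F$, they are the non-empty sets of $f_1$ sources and of $f_2^T$ sources. For $f_1+\cW'(\phi_1)-\cW'(0)$, they are the non-empty set of $f_1$ sources and the mark, with the bare source as a trivial graph.

Call a long line \emph{separating} if its removal leaves the two ends in different components. The separating lines of a graph are linearly ordered. Denote by a tilde the sum over graphs without separating lines. Cutting at the first such line, and for $F$ also at the last, gives
\begin{gather*}
\Sigma=\widetilde\Pi+\Sigma\cL_\zeta\widetilde\Pi,\qquad
f_1+\cW'(\phi_1)-\cW'(0)=\widetilde V_1+\Sigma\cL_\zeta\widetilde V_1,\\
F=\widetilde F+\widetilde V_2\cdot\mathcal K\widetilde V_1,
\end{gather*}
with a similar identity for $\widetilde V_2$. So $\Pi,V_1,V_2,F_0$ are exactly the sums over graphs without separating lines.

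Consider a half-integer time between the two ends. Call it \emph{free} if it is at distance greater than $2L+2$ from the time intervals of all the vertices, sources and test functions. No short line crosses a free time, and every long line crossing it supplies one factor $\zeta$ for that crossing. By connectedness, at least one line crosses. If exactly one does, it is separating. Hence each free time supplies a factor $\zeta$ in $\Sigma$ and $F$, and a factor $\zeta^2$ in $\Pi,V_1,V_2,F_0$.

Each vertex $g_a$ prevents at most $4L+5$ times from being free, and it supplies the factor $\zeta^{2(4L+5)}$. The two ends prevent only a bounded number. This proves the required orders of vanishing.
\end{proof}

\subsection{The spectrum below the two-particle threshold}

From now on $\zeta=\lambda=1$. For a function or convolution kernel $k$, write $\hat k(z)=\int e^{zt}k(t)\,dt$. By Lemma~\ref{irr}, $\hat\Pi$ and the transforms of $V_1,V_2$ are holomorphic in $|\Re z|<2\gamma'$. Testing $\Pi$ on exponentials gives
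\[
\|\hat\Pi(z)\|\leq Ch^{1/2}\br z^2,\qquad|\Re z|\leq2\gamma-\eta .
\]
The function $g=(\partial_t+M)\cL=-L^{-1}\chi'(t/L)\cC(t)$ is smooth and compactly supported, and
\[
\hat\cC(z)=(M-z)^{-1}iJ,\qquad\hat\cL(z)=(M-z)^{-1}\hat g(z).
\]
Here $\hat g$ is entire, and it decreases rapidly in vertical strips, uniformly in $\Lambda$. The identities
\begin{equation}\label{ren}
\hat\Sigma=(1-\hat\Pi\hat\cL)^{-1}\hat\Pi,\qquad
\hat{\mathcal K}=\hat\cL(1-\hat\Pi\hat\cL)^{-1}
\end{equation}
hold on the imaginary axis, and they provide meromorphic extensions to $|\Re z|<2\gamma'$.

All these matrices are block diagonal in $\theta$, with blocks of size $2n$. So for each $\eta'>0$,
\begin{equation}\label{small}
\|\hat\Pi(z)\hat\cL(z)\|\leq C_{\eta'}h^{1/2}
\quad\text{if }|\Re z|\leq2\gamma-\eta\text{ and }\dist(z,\Spec M)\geq\eta'.
\end{equation}
The same bound holds in a single block, with $\Spec M(\theta)$ in place of $\Spec M$.

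To prove (i), put $u=U_{f_1}\Omega_H$ and $u'=U_{f_2}^*\Omega_H'$. By \eqref{gen} and Lemma~\ref{irr},
\[
\big(e^{-T(H-E)}(1-\pi_0)u,u'\big)=(\pi_0u,u')\,(e^F-1)=(\pi_0u,u')\,b(T)+O(\rho^{-2T}),
\]
where $b(T)=V_2\cdot\mathcal KV_1$. By translation, $b$ is defined for all real $T$, and it decays exponentially in both directions. Its two-sided Laplace transform is a matrix element of $\hat{\mathcal K}(z)$ between holomorphic vectors. The part of that transform coming from $T<0$ is holomorphic for $\Re z\geq0$.

It follows that the poles of $((H-E-z)^{-1}(1-\pi_0)u,u')$ in $0<\Re z<2\gamma'$ are poles of $\hat{\mathcal K}$. The vectors $u$ and $u'$ range over total sets. So every eigenvalue of $H-E$ in this strip is a pole of $\hat{\mathcal K}$. Assertion (i) now follows from \eqref{ren} and \eqref{small}, with $\eta'=\eta$.

To prove (ii), differentiate the logarithm of \eqref{gen} twice at $f=0$. This shows that $\mathcal G=\cC+\cC\Sigma\cC$ has the kernel
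\[
\mathcal G_{\alpha\beta}(t)=\mathcal G_{\beta\alpha}(-t)
=\big(e^{-t(H-E)}(1-\pi_0)Y_\beta\Omega_H,\,Y_\alpha\Omega_H'\big),\qquad t>0 .
\]
Thus $\hat{\mathcal G}$ is meromorphic, and its poles in $\Re z>0$ are eigenvalues of $H-E$.

Let $\mu\in\Spec M(\theta)$ be as in (ii). Choose a circle centered at $\mu$, of radius between $\eta/2$ and $\eta$, at distance at least $\eta/(20n)$ from $\Spec M(\theta)$. On this circle, in the block $\theta$, \eqref{ren} and \eqref{small} give
\[
\|\hat{\mathcal G}-\hat\cC\|\leq Ch^{1/2}.
\]
The integral of $\hat\cC$ over the circle is $2\pi$ times a non-zero projection times a unitary matrix, so its norm is at least $2\pi$. For small $h$, the integral of $\hat{\mathcal G}$ is therefore non-zero, and $\hat{\mathcal G}$ has a pole inside the circle. This proves (ii).

Every smallness condition imposed on $h$ depends only on $\eta$, $n$, $d$, $r$, $q$ and the constants in \eqref{W}. None depends on $\Lambda$ or on the regularization \eqref{reg}. The proof of Theorem~\ref{th1}, and hence of Theorem~\ref{th2}, is complete. \qed

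\end{document}
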